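\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\dd}{\mathbf{d}}

\begin{document}
\title[Prism manifolds from L-space homology spheres]{The prism manifold realization problem for L-space homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all prism manifolds that arise by positive integral surgery on a knot in an L-space integer homology sphere. Besides those already known to arise from $S^3$, there are two infinite families and eight sporadic examples, and these are exactly the ones that arise from the Poincar\'e sphere. We also determine the knot Floer homology of every such knot. The proof uses Reidemeister torsion and a reduction to lens space surgeries in place of changemaker lattices.
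\end{abstract}
\maketitle

\section{Introduction}

For coprime integers $p>1$ and $q\neq0$, let $P(p,q)$ be the oriented prism manifold with Seifert invariants
\[
(-1;(2,1),(2,1),(p,q)),
\]
as in \cite{P1,P2,P3}. We set $P(-p,-q)=P(p,q)$, so that from now on $q>0$ and $p$ may have either sign. Ballinger, Ni, Ochse and Vafaee \cite{P2} found the manifolds $P(p,q)$ with $q>p>1$ that arise by positive integral surgery on a knot in $S^3$. They also showed that such a knot has the knot Floer homology of a Berge--Kang knot. The range $p<0$ is treated in \cite{P1} and the range $p>q$ in \cite{P3}, so the realization problem is solved for $S^3$.

Here we solve it with $S^3$ replaced by an arbitrary integer homology sphere that is an L-space. Write $\dd$ for the correction term. Let $\Po$ be the Poincar\'e sphere, oriented as the boundary of the negative definite $E_8$ plumbing, so that $\dd(\Po)=2$.

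\begin{theorem}\label{thm:main}
Let $\Sigma$ be an L-space integer homology sphere, and let $K\subset\Sigma$ be a knot with $\Sigma_{4q}(K)\cong P(p,q)$. Then one of the following holds.
\begin{enumerate}
\item $\dd(\Sigma)=0$, and $P(p,q)\cong S^3_{4q}(K_0)$ for a Berge--Kang knot $K_0$. Thus $P(p,q)$ appears in the lists of \cite{P1,P2,P3}.
\item $\dd(\Sigma)=2$, the manifold $P(p,q)$ appears in Table~\ref{table:main}, and $P(p,q)\cong\Po_{4q}(K_0)$ for a knot $K_0\subset\Po$.
\end{enumerate}
In both cases $K_0$ can be chosen with $\widehat{HFK}(K_0)\cong\widehat{HFK}(K)$. Conversely, every manifold in Table~\ref{table:main} is $4q$--surgery on a knot in $\Po$.
\end{theorem}

\begin{table}[ht]\centering
\caption{The prism manifolds that arise from the Poincar\'e sphere. The integer $p$ may be negative.}\label{table:main}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}lll@{}}\toprule
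Type & $P(p,q)$ & Range of $p$\\ \midrule
{\bf A} & $P\big(p,\frac1{14}(p^2+3p+4)\big)$ & $p\equiv9\pmod{14}$\\
{\bf B} & $P\big(p,\frac1{54}(p-1)(p-4)\big)$ & $p\equiv37$ or $49\pmod{54}$\\
{\bf Sporadic} & \multicolumn{2}{l}{$P(-5,21)$, $P(-17,39)$, $P(-31,40)$, $P(-19,70)$,}\\
 & \multicolumn{2}{l}{$P(-31,100)$, $P(-59,102)$, $P(63,103)$, $P(-73,191)$}\\
\bottomrule
\end{tabular}
\end{table}

Negative surgeries are covered by reversing the orientation of $\Sigma$.

\begin{cor}
If an L-space integer homology sphere $\Sigma$ contains a knot with an integral prism manifold surgery, then $\dd(\Sigma)\in\{0,\pm2\}$.
\end{cor}

For comparison, the lens space realization problem was solved for $S^3$ by Greene \cite{Greene}, and for $\Po$ and slopes at least $2g(K)$ by Caudell \cite{Caudell}. The lens space statements for general L-space homology spheres were conjectured by Rasmussen \cite[Conjecture~1]{Ras} and Tange \cite[Conjecture~1.1]{Tange}. Theorem~\ref{thm:main} has no restriction on the genus.

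The arguments of \cite{Greene,P1,P2,P3,Caudell} embed a lattice in $\Z^n$ or in $E_8\oplus\Z^n$. For an unknown $\Sigma$ the target lattice is unknown, so we take a different route. To a prism manifold surgery we attach an odd integer $\kappa\in[1,q]$ coprime to $q$, called its \emph{class}: the fiber of order $|p|$ is homologous to $\pm2\kappa$ times the meridian of $K$. We then compare $K$ with the simple knot $K(q,\kappa^2,\kappa)$ in a lens space of order $q$.

\begin{definition}\label{def:inter}
Let $\kappa=2m+1\le q$ be positive and coprime to $q$. For $|\ell|\le m$, let $x_\ell\in[0,q)$ be the residue of $\ell\kappa^{-2}$ modulo $q$, and give it the label $\ell$. The pair $(q,\kappa)$ is \emph{interlaced} if the signs of the nonzero labels alternate along $(0,q)$. It is \emph{small} if $K(q,\kappa^2,\kappa)$ has genus at most $q/2$.
\end{definition}

\begin{theorem}\label{thm:reduction}
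The manifold $P(p,q)$ is obtained by a positive integral surgery of class $\kappa$ on a knot in an L-space integer homology sphere if and only if one of the following holds.
\begin{enumerate}
\item The pair $(q,\kappa)$ is small and interlaced, $\kappa^2p\equiv2q+1\pmod{4q}$, and $|p-1|\le2q$.
\item $(p,q,\kappa)$ is $(-5,1,1)$, $(-17,7,3)$, $(-5,21,5)$ or $(-17,39,17)$.
\end{enumerate}
\end{theorem}

We call the triples in (1) \emph{regular} and those in (2) \emph{exceptional}. A lattice-theoretic link between prism manifolds and lens spaces of order $q$ was found, for $S^3$ and $q<p<2q$, in \cite{P3}. Recovering the Alexander polynomial from the homology class of the dual knot is a standard device for lens spaces \cite{Ras,Tange}, and the genus of simple knots is studied arithmetically in \cite{SRas}.

\begin{rmk}
The strongest statement one could hope for is that $(\Sigma,K)$ itself is one of the standard examples. For $S^3$ this is the prism case of \cite[Conjecture~1.7]{P1}. We do not prove this, nor do we prove that $\Sigma$ is homeomorphic to $S^3$ or $\Po$. We also point out that Proposition~\ref{prop:list} relies, for $q\le366$, on a computer verification reported in \cite{Ras}.
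\end{rmk}

\subsection{Organization}
Section~\ref{sec:prelim} contains background. In Section~\ref{sec:alex} we prove that the conditions in Theorem~\ref{thm:reduction} are necessary. Section~\ref{sec:lattice} attaches a planar lattice and a positive integer $y$ to an interlaced pair. Sections~\ref{sec:y1} and~\ref{sec:y2} study the small interlaced pairs according to the value of $y$, and Section~\ref{sec:pq} lists the resulting manifolds. In Section~\ref{sec:real} we construct the knots and prove the two theorems.

\section{Preliminaries}\label{sec:prelim}

Let $K$ be a knot in an L-space integer homology sphere $\Sigma$ with $\Sigma_{4q}(K)\cong Y=P(p,q)$. It is convenient to allow $|p|=1$ as well; this changes nothing in the arguments.

\subsection{The class of a surgery}
Let $f_1,f_2,f_3$ be the fibers of $Y$ of orders $2,2,|p|$. Orient them so that $2f_1=2f_2=pf_3$ is the class of a regular fiber. The exterior of $f_3$ is the twisted $I$--bundle over the Klein bottle, with fundamental group $\langle f_1,f_2\mid f_1^2=f_2^2\rangle$. The group $H_1(Y)\cong\Z/4q$ is generated by the meridian $\mu$ of $K$. Since it is cyclic, $p$ is odd and $f_1-f_2$ has order two. Write $f_1=t\mu$, $f_2=(t+2q)\mu$ and $f_3=t'\mu$.

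Normalize the linking form so that $\operatorname{lk}(\mu,\mu)=1/4q$. Up to a universal sign the Euler number of $Y$ is $q/p$, which gives $\operatorname{lk}(f_1,f_2)=p/4q$ and $\operatorname{lk}(f_1,f_3)=1/2q$. The sign is fixed by the example $S^3_{4q}(T(2q+1,2))=P(2q+1,q)$ of \cite{P3}, in which $t=2q+1$ and $t'=2$. Thus $t(t+2q)\equiv p$ and $tt'\equiv2\pmod{4q}$. Putting $\kappa\equiv t^{-1}$, we get
\begin{equation}\label{eq:class}
f_3=2\kappa\mu,\qquad \kappa t\equiv1,\qquad\kappa^2p\equiv2q+1\pmod{4q}.
\end{equation}
Reversing the fibers replaces $\kappa$ by $-\kappa$, and exchanging $f_1$ with $f_2$ replaces it by $\kappa+2q$. So we may assume $1\le\kappa\le q$. This is the class of the surgery, and we always write $\kappa=2m+1$.

The double cover of $Y$ is a lens space of order $2q|p|$. It is also $2q$--surgery on the lift of $K$ to the double branched cover. Hence, as in \cite[Lemma~6.1]{NZ},
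\begin{equation}\label{eq:det}
|\Delta_K(-1)|=|p|.
\end{equation}

\subsection{Input from Heegaard Floer homology}\label{sec:HF}
The results of Ozsv\'ath and Szab\'o on L-space surgeries \cite[Theorem~7.2]{OS03}, \cite[Theorem~1.2]{OS05} hold in any L-space homology sphere; see \cite{Ras} and \cite[Sections~2 and~3]{Tange}. We need three facts.
\begin{itemize}
\item The nonzero coefficients of $\Delta_K$ are $\pm1$ and alternate in sign. The group $\widehat{HFK}(K)$ is determined by $\Delta_K$ and $\dd(\Sigma)$.
\item The slope is at least $2g(K)-1$. In our case, $g(K)\le2q$.
\item The torsion coefficients $t_i$ of $\Delta_K$ satisfy $\dd(\Sigma)-\dd(Y,i)+\dd(L(4q,1),i)=2t_i$ for $|i|\le2q$. Summing over $i$, we see that $Y$ and $\Delta_K$ determine $\dd(\Sigma)$.
\end{itemize}

\subsection{Simple knots in lens spaces}\label{sec:simple}
We use the notation of \cite{Ras}. For $k$ coprime to $q$, the simple knot $K(q,k^2,k)$ has an integral surgery that is a homology sphere. We denote it by $\Sigma(q,k)$ and orient it so that the lens space is obtained by positive surgery. We call $(q,k)$ a \emph{Berge pair} or a \emph{Tange pair} if the simple knot belongs to the list of \cite{Berge} or of \cite[Lemma~4.1]{Tange}, respectively. Then $\Sigma(q,k)$ is $S^3$ in the first case and $\Po$ in the second \cite{Berge,Tange,Tange2}.

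By \cite[Section~6]{Ras} or \cite[Section~1.2]{Greene}, each of the following conditions gives a Berge pair. Here $\epsilon=\pm1$, and congruences are modulo $k^2$.
\begin{center}
\begin{tabular}{ll}
I & $q\equiv ik\pm1$ with $\gcd(i,k)=1$\\
III & $q\equiv\pm(2k-\epsilon)D$ with $D\mid k+\epsilon$ and $(k+\epsilon)/D$ odd\\
IV & $q\equiv\pm(k+\epsilon)D$ with $D\mid 2k-\epsilon$\\
V & $q\equiv\pm(k+\epsilon)D$ with $D\mid k+\epsilon$ and $D$ odd\\
IX, X & $11q=2k^2+\epsilon k+1$
\end{tabular}
\end{center}
Tange's families a), f) and f$'$) are the following pairs, with $s\in\Z\setminus\{0\}$:
\begin{equation}\label{eq:tange}
\begin{gathered}
(14s^2+7s+1,\ 7s+2),\\
(54s^2+15s+1,\ 27s+4),\qquad(54s^2+39s+7,\ 27s+10).
\end{gathered}
\end{equation}
Replacing $k$ by $\pm k^{\pm1}$ modulo $q$ does not change the knot. We will also use the following computation.

\begin{theorem}[Rasmussen {\cite[Section~6.3]{Ras}}]\label{thm:ras}
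If $q\le100{,}000$ and $K(q,k^2,k)$ has genus at most $q/2$, then $(q,k)$ is a Berge pair or a Tange pair.
\end{theorem}

Regard the points $x_\ell$ of Definition~\ref{def:inter} as lying on the circle $\R/q\Z$. If $x_\ell$ is the $\iota$--th point after $x_0=0$, put
\[
h(\ell)=\kappa x_\ell-q\iota .
\]
Then $h(-\ell)=-h(\ell)$, and $h$ changes by $\kappa\gamma-q$ across a gap of length $\gamma$. The Alexander gradings of the $q$ generators of the simple knot form a cyclic sequence, with increment $\kappa-q$ at each $x_\ell$ and $\kappa$ elsewhere. Their width is $2g+q-1$, where $g$ is the genus \cite[Sections~3 and~6]{Ras}. This width equals $2\max|h|+q-\kappa$. So
\begin{equation}\label{eq:small}
(q,\kappa)\text{ is small}\iff 2|h(\ell)|<q+\kappa\text{ for all }|\ell|\le m.
\end{equation}

Assume $\kappa\ge3$, and let $p$ be any integer with $\kappa^2p\equiv1\pmod q$. Choose $a,b\in[1,2m]$ so that the residues $y_a$ of $ap$ and $y_b$ of $-bp$ in $(0,q)$ are as small as possible. The three gap theorem \cite{Sos} says that
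\[
a+b\ge\kappa,\qquad\gcd(a,b)=1,\qquad ay_b+by_a=q,
\]
and that the label following $\ell$ on the circle is
\[
\begin{cases}
\ell+a,\text{ at distance }y_a, &\text{if }\ell\le m-a,\\
\ell-b,\text{ at distance }y_b, &\text{if }\ell\ge b-m,\\
\ell+a-b,\text{ at distance }y_a+y_b,&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:gap}
The number of positive labels followed by a positive label is the distance from $\min(a,b)$ to $\{m,m+1\}$. In particular, $(q,\kappa)$ is interlaced if and only if $\min(a,b)\in\{m,m+1\}$.
\end{lemma}
\begin{proof}
By the rule above, the labels in question are those with
\begin{equation}\label{eq:pairs}
1\le\ell\le m-a,\quad b+1\le\ell\le m,\quad\text{or}\quad\max(1,b-a+1)\le\ell\le b-m-1.
\end{equation}
At most one of $a,b$ is at most $m$, and the count follows. Negative labels are handled by the symmetry $x_{-\ell}=q-x_\ell$.
\end{proof}

\section{The Alexander polynomial of $K$}\label{sec:alex}

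\begin{prop}\label{prop:nec}
The triple $(p,q,\kappa)$ of the surgery is regular or exceptional. If it is regular and $\kappa\ge3$, then $|p-1|<2q$. Moreover, the triple determines $\Delta_K$, and therefore also $\dd(\Sigma)$ and $\widehat{HFK}(K)$.
\end{prop}

\begin{proof}
Put $r=4q$, and normalize $\Delta_K$ to be a polynomial of degree $2g\le r$ with constant term $1$. The power series $\Delta_K(T)/(1-T)$ has coefficients $0$ and $1$, and they all equal $1$ from degree $2g$ on. Therefore
\[
\Delta_K(T)\,\frac{T^r-1}{T-1}=\sum_{x\in\Z/r}T^{w(x)},\qquad w(x)\equiv x\pmod r.
\]
The exponents $w(x)$ are symmetric about $w_0=g+(r-1)/2$, and $|w(x)-w_0|\le r-\frac12$. Differentiating at an $r$--th root of unity $\zeta\ne1$ gives
\begin{equation}\label{eq:fourier}
\sum_xw(x)\zeta^x=\frac{r\,\Delta_K(\zeta)}{\zeta-1}.
\end{equation}

\medskip\noindent{\bf Step 1}. We find a recursion for $w$.

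Compute the Reidemeister torsion of $Y$ at the character $\mu\mapsto\zeta\neq\pm1$ in two ways: from the exterior of $K$, and from the exterior of $f_3$. The gluing formula \cite[Chapter~VII]{Turaev} gives
\[
\frac{\Delta_K(\zeta)}{(\zeta-1)^2}=\pm\zeta^{c}\,\frac{1+\zeta^{t+2q}}{(\zeta^t-1)(\zeta^{2\kappa}-1)},
\]
where the sign and $c$ do not depend on $\zeta$. Let $I=[0,\kappa-1]\cup[2q+1,2q+\kappa]\subset\Z/r$. Since $\zeta=\zeta^{t\kappa}$, we get
\[
(1-\zeta^{2\kappa})\frac{\Delta_K(\zeta)}{\zeta-1}=\mp\sum_{j\in I}\zeta^{c+tj}.
\]
Both sides vanish at $\zeta=-1$, so this holds for all $\zeta\neq1$. Put $A(j)=w(c+tj)-w_0$. By \eqref{eq:fourier} and Fourier inversion,
\begin{equation}\label{eq:rec}
A(j)-A(j-2\kappa^2)=2\kappa-r\,\mathbf 1_I(j)
\end{equation}
up to an overall sign. The left side is congruent to $2\kappa$ modulo $r$, so the sign is as written if $q>1$. If $q=1$, we can correct it by adding $2$ to $c$.

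The set $I$ is invariant under $j\mapsto2q+\kappa-j$. Let $j^*=2q+\kappa-2\kappa^2-j$. By \eqref{eq:rec}, the sum $A(j)+A(j^*)$ depends only on the parity of $j$. Since $j$ and $j^*$ have opposite parities and $\sum A=0$, we conclude that $A(j^*)=-A(j)$. In particular,
\[
2A(0)=A(0)-A(0^*)\equiv-t(2q+\kappa-2\kappa^2)\equiv2q-1+2\kappa\pmod r.
\]
Let $\alpha(n)=A(2\kappa^2n)$ for $n\in\Z/2q$. The values of $A$ are the numbers $\pm\alpha(n)$. By \eqref{eq:det} and \eqref{eq:fourier} at $\zeta=-1$, we have $\sum\alpha=\pm qp$.

\medskip\noindent{\bf Step 2}. We separate $\alpha$ into an even part and an odd part.

For $0<n<q$, the recursion \eqref{eq:rec} says that $\alpha(n)-\alpha(n-1)$ is $2\kappa-r$ if $n\in\{x_1,\dots,x_m\}$, and is $2\kappa$ otherwise. The increment at $n+q$ is the same, and the increment at $q$ is $2\kappa$. Hence $\alpha(n+q)-\alpha(n)=2\kappa q-rm=2q$ for $0\le n<q$. For these $n$, put
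\[
\beta(n)=\alpha(n)+q,\quad E(n)=\beta(n)+\beta(q-1-n),\quad U(n)=\beta(n)-\beta(q-1-n).
\]
The values of $\alpha$ are the numbers $\beta(n)\pm q$. So $|\beta|\le3q-\frac12$, which means
\begin{equation}\label{eq:EU}
|E(n)|+|U(n)|\le6q-1.
\end{equation}
Since $\alpha(n)\equiv A(0)+2\kappa n$, we also have
\[
E(n)\equiv2q-1,\qquad U(n)\equiv2\kappa(2n+1-q)\pmod{4q}.
\]
Thus $U(n)\equiv0$ only if $2n+1=q$, and then $U(n)=0$. It follows from \eqref{eq:EU} that $|U|<4q$ and that $E$ takes values in $\{-2q-1,\,2q-1,\,6q-1\}$. The value $6q-1$ can occur only at $n=(q-1)/2$.

We have $U(0)=2\kappa-2q$. The increment of $U$ is $4\kappa-4q$ at each $x_\ell$ with $\ell\neq0$, and is $4\kappa$ elsewhere. So $U(x_\ell)=4h(\ell)-2(q-\kappa)$. Since $U>-4q$ and $h$ is odd, \eqref{eq:small} shows that $(q,\kappa)$ is small.

The function $E$ drops by $r$ at each positive label, rises by $r$ at each negative label, and is otherwise constant. By \eqref{eq:class}, its mean value is
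\[
E(0)-rm+8\sum_{\ell=1}^mx_\ell\equiv2q-1+p(\kappa^2-1)\equiv-p\pmod r.
\]
The mean value also equals $\frac1q\sum\alpha=\pm p$. As $p$ is odd, we get
\begin{equation}\label{eq:mean}
\frac1q\sum_{n=0}^{q-1}E(n)=\frac1q\sum\alpha=-p.
\end{equation}
Equations \eqref{eq:rec} and \eqref{eq:mean} determine $\alpha$, and hence $\Delta_K$.

Suppose that $E$ omits the value $6q-1$. Then its rises and drops alternate, so $(q,\kappa)$ is interlaced. By \eqref{eq:mean} we have $|p-1|\le2q$, and the triple is regular. If $\kappa\ge3$, both values of $E$ occur and the inequality is strict.

\medskip\noindent{\bf Step 3}. If $q$ is odd and $E((q-1)/2)=6q-1$, the triple is exceptional.

If $q=1$, then $p=-5$. Otherwise $E$ drops at $(q+1)/2$, so $(q+1)/2=x_{\ell_0}$ with $\ell_0>0$. Then $a=2\ell_0$, $y_a=1$, and $q\mid\kappa^2-a$. If $m=1$, this gives $q=7$.

Let $m\ge2$. There are $m$ points in $(q/2,q)$, so the label after $\ell_0$ is nonzero. It is positive, because $E$ does not return to $6q-1$. Conversely, two consecutive drops must start from the value $6q-1$. So $\ell_0$ is the only label satisfying \eqref{eq:pairs}, and $\min(a,b)\in\{m-1,m+2\}$ by Lemma~\ref{lem:gap}. There are four cases.

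If $a=m-1$, then $\ell_0=1$, $\kappa=7$ and $q=47$. But then $h(2)=-40$, contrary to \eqref{eq:small}. If $b=m+2<a$, then again $\ell_0=1$ and $a=2$, which is absurd.

If $b=m-1$, then $\ell_0=m$ and $a=2m$, so $m$ is even. The number $q=2my_b+m-1\ge3m-1$ divides $4m^2+2m+1$. The quotient is less than $3m-1$ and is congruent to $m-1$ modulo $2m$, so it equals $m-1$. Hence $m-1\mid7$, and $(q,\kappa)$ is $(21,5)$ or $(39,17)$.

If $a=m+2<b$, then $\ell_0=b-m-1$, so $b=(3m+4)/2$. Since $b\le2m$ and $\gcd(a,b)=1$, we have $m\in\{6,10,14,\dots\}$. The gaps following $\ell_0$ and its successor $1$ have length $y_b+1$. By symmetry, so do the two gaps preceding $-\ell_0$. The gap from $-\ell_0$ to $\ell_0$ has length $1$. Applying \eqref{eq:small} at the two ends of these five gaps gives
\[
4(\kappa(y_b+1)-q)+\kappa-q<q+\kappa,
\]
that is, $(m-4)y_b<(m+8)/2$. So $(m,q)$ is $(6,19)$, $(6,27)$, $(6,35)$, $(10,29)$ or $(14,39)$. In none of these cases does $q$ divide $\kappa^2-a$.

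Finally, for $q=7,21,39$, equation \eqref{eq:mean} gives $p=-17,-5,-17$, respectively.
\end{proof}

\section{Interlaced pairs}\label{sec:lattice}

In Sections~\ref{sec:lattice}--\ref{sec:y2}, the pair $(q,\kappa)$ is small and interlaced, $\kappa\ge3$, and $p\equiv\kappa^{-2}\pmod q$. Let $d=\min(a,b)$. By Lemma~\ref{lem:gap},
\[
\kappa=2d+\eta,\qquad\eta=\pm1.
\]
Put $(\theta,y)=(1,y_a)$ if $d=a$, and $(\theta,y)=(-1,y_b)$ if $d=b$. Let $\omega=\theta\eta$. Since $\theta dp\equiv y\pmod q$, the number
\[
M=\frac{\kappa^2y-\theta d}{q}
\]
is a positive integer, and it is coprime to $\kappa$. From $ay_b+by_a=q$ we get $q\ge d+(d+1)y$, and so $M<\kappa^2/(d+1)$. Hence
\begin{equation}\label{eq:M}
M\le4d\ \text{ if }\eta=1,\qquad M<4d-5\ \text{ if }\eta=-1.
\end{equation}

Consider the lattice $\Lambda=\{(\ell,z)\in\Z^2: z\equiv\omega p\ell\pmod q\}$, which contains $(d,\eta y)$. Define linear functions on $\Lambda$ by
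\[
N=2y\ell+z,\qquad i=\frac{dz-\eta y\ell}q,\qquad j=\frac{\kappa N-\theta\ell}q.
\]
We have $N\equiv\theta\kappa p\ell\pmod q$. So all three functions are integer valued, and
\begin{equation}\label{eq:ids}
dN=\kappa y\ell+qi,\qquad dj=M\ell+\kappa i,\qquad q\mid N^2-\omega\ell z.
\end{equation}
In the coordinates $(\ell,i)$, the lattice $\Lambda$ has index $d$ in $\Z^2$. By \eqref{eq:ids} it is therefore given by
\begin{equation}\label{eq:c}
i\equiv-c\ell\pmod d,\qquad c=\eta M.
\end{equation}
A point with $0<\ell<d$ and $i=0$ would give $\theta p\ell\equiv y\ell/d\in(0,y)$, contrary to the minimality of $y$. So $\gcd(c,d)=1$. As $dy<q$, for $0<\ell<d$ the conditions $0<z<q$ and $0<i<d$ are equivalent.

Call a point of $\Lambda$ \emph{positive} if $\ell,z>0$. Let $\nu$ be the minimum of $N$ over the positive points.

\begin{lemma}\label{lem:nu}
We have
\[
2\nu>\max(q-\kappa,\ 2\kappa y-q-\kappa)=\kappa(y-1)+|q-\kappa y|.
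\]
Moreover, for a positive point with $\ell\le d$, the odd integer $e=\max(\kappa,2M-\kappa)-2j$ satisfies $eq<\kappa^2+2d$.
\end{lemma}
\begin{proof}
For $1\le\ell\le m$, take the point $(\ell,z)\in\Lambda$ with $0<z<q$, and let $N_\ell$ be its value of $N$. Travel around the circle from $0$ in the direction $\omega$. The label $\ell$ is met at distance $z=(iq+\eta y\ell)/d$, so the positive labels appear in increasing order of $i$. By the three gap theorem, the first label met is positive. The values of $i$ are $0,\dots,d-1$ if $\eta=1$, and $1,\dots,d-1$ if $\eta=-1$. Since the signs alternate, $\ell$ is the $(2i+\eta)$--th label met. Thus
\[
\omega h(\ell)=\kappa z-(2i+\eta)q=\eta(N_\ell-q).
\]
By \eqref{eq:small}, $q-\kappa<2N_\ell<3q+\kappa$. For $\ell<d$, \eqref{eq:ids} gives $N_\ell+N_{d-\ell}=\kappa y+q$, so $2N_\ell>2\kappa y-q-\kappa$. When $\eta=1$, this last inequality also holds for $N_d=\kappa y$.

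It remains to see that $\nu$ is one of the $N_\ell$. If $\eta=1$, a positive point with $\ell>d$ has $N>\kappa y=N_d$. If $\eta=-1$ and $\ell>d$, subtracting $(d,-y)$ gives a positive point with smaller $N$. If $\eta=-1$ and $\ell=d$, then $N\ge\kappa y+q>N_1$. This proves the first statement.

For the second, multiply the two lower bounds for $2N$ by $\kappa$, and substitute $\kappa N=jq+\theta\ell$ and $\kappa^2y=Mq+\theta d$. We get $(\kappa-2j)q<\kappa^2+2\theta\ell$ and $(2M-\kappa-2j)q<\kappa^2+2\theta(\ell-d)$.
\end{proof}

\section{$y=1$}\label{sec:y1}

Assume $y=1$, and put $k=q-\kappa\ge1$. Expanding $2Mq=2\kappa^2-\theta\kappa+\omega$ gives
\begin{equation}\label{eq:n}
nq=2k^2+\theta k+\omega,\qquad n=2M-2q+4k+\theta.
\end{equation}
The integer $n$ is odd and positive. Since $q\ge k+3$, we have $n<2k$. Let $\lambda=-2\theta k$. Then $\lambda^2-\lambda+2\omega\equiv0\pmod n$, so $\lambda$ and $\lambda-1$ are units modulo $n$. Put
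\[
L=\{(u,v)\in\Z^2:u\equiv\lambda v\pmod n\}.
\]
A point of $L$ with $0<v<n$ has $u\ne0$ and $u\ne v$.

\begin{lemma}\label{lem:triangle}
No point of $L$ satisfies $0<u<v<n/4$.
\end{lemma}
\begin{proof}
Given such a point, set
\[
\ell=\frac{k(v-u)+\eta v}n,\qquad z=\frac{(2k+\theta)u-2\eta v}n,\qquad N=2\ell+z=\frac{2kv+\theta u}n.
\]
These are integers by \eqref{eq:n}, and $z\equiv u\pmod2$. Also $\eta N+kz=uq$, so
\[
2(dz-\eta\ell)=\kappa z-\eta N=(z-u)q.
\]
Hence $dz\equiv\eta\ell\pmod q$, which says that $(\ell,z)\in\Lambda$. As $v<k/2$, this point is positive. But $2N\le(k(n-1)+2u)/n<k=q-\kappa$, contrary to Lemma~\ref{lem:nu}.
\end{proof}

\begin{lemma}\label{lem:ell}
If $\omega=1$, then $n\in\{1,7,11\}$.
\end{lemma}
\begin{proof}
Let $\rho=(1+\sqrt{-7})/2$. The map $(u,v)\mapsto u-v\rho$ identifies $L$ with an ideal of norm $n$ in the principal ideal domain $\Z[\rho]$. Let $\gamma$ be a generator. The region $0\le u\le v$ becomes a sector of angle $\arccos\frac34$. The numbers $1,\ 1+\rho,\ \rho,\ \rho-1,\ \rho-2,\ -1$ have norm at most $4$, and consecutive ones make an angle of at most $\arccos\frac34$. So the sector contains a nonzero multiple of $\gamma$ of norm at most $4n$. This point has $0<v\le4\sqrt{n/7}$, which contradicts Lemma~\ref{lem:triangle} if $n\ge37$.

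The odd $n<37$ modulo which $\lambda^2-\lambda+2$ has a root are $1,7,11,23,29$. For $n=23$ the roots are $10$ and $14$, and $L$ contains $(4,5)$ or $(1,5)$. For $n=29$ the roots are $8$ and $22$, and $L$ contains $(3,4)$ or $(1,4)$. These points are excluded by Lemma~\ref{lem:triangle}.
\end{proof}

\begin{lemma}\label{lem:hyp}
If $\omega=-1$, then either $\lambda\equiv2$ or $-1\pmod n$, or else $n=27$ and $\lambda\equiv8$ or $20\pmod{27}$.
\end{lemma}
\begin{proof}
Let $n_1$ and $n_2$ be the additive orders of $\lambda-2$ and $\lambda+1$ modulo $n$, and suppose both exceed $1$. The symmetry $(u,v)\mapsto(v-u,v)$, $\lambda\mapsto1-\lambda$ lets us assume $3\le n_1\le n_2$. Since $(\lambda-2)(\lambda+1)\equiv0$, we have $n_1n_2\mid n$. The vectors $(2n_1,n_1)$ and $(-n_2,n_2)$ are primitive in $L$, and their determinant shows that $n\mid3n_1n_2$. The point
\[
V_x=x(2n_1,n_1)+(-n_2,n_2)
\]
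satisfies $0<u<v$ exactly when $n_2/2<n_1x<2n_2$. Taking $x=\lfloor n_2/n_1\rfloor$ in Lemma~\ref{lem:triangle} gives $n\le8n_2$. So $n=n_1n_2$.

The two vectors thus span a subgroup of index three, and $V_x/3\in L$ for all $x$ in some nonzero class modulo $3$. Take the least $x$ in this class with $n_1x>n_2/2$. Either $x\le2$, or $x\ge4$ and $n_1(x-3)\le n_2/2$. In both cases $n_1x\le2n_2$. Equality would give $u=v=n_2<n$, which is impossible. So $V_x/3$ has $0<u<v<n_2$.

Lemma~\ref{lem:triangle} now forces $n_1=3$ and $3x>5n_2/4$. By minimality $3x\le n_2/2+9$, so $n_2<12$. Since $3\mid n$, we have $\lambda\equiv2\pmod3$, and $3$ divides $\gcd(n,\lambda-2)=n_2$. If $n_2=3$, no integer $x$ satisfies $15/4<3x<6$. Hence $n=27$ and $\lambda\equiv8,11,17$ or $20$. For $\lambda\equiv11$ and $17$, the lattice $L$ contains $(1,5)$ and $(4,5)$, respectively.
\end{proof}

\begin{prop}\label{prop:y1}
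If $y=1$, then either $(q,\kappa)$ is a Berge pair, or $(q,-\theta k)$ is one of the pairs \eqref{eq:tange}.
\end{prop}
\begin{proof}
Recall that $k\equiv-\kappa\pmod q$. Let $\omega=1$. By \eqref{eq:n}, the case $n=1$ is of type I and the case $n=11$ is of type IX or X. If $n=7$, then $-\theta k\equiv2\pmod7$, which gives the first family in \eqref{eq:tange}.

Let $\omega=-1$, so that $nq=(2k-\theta)(k+\theta)$. If $\lambda\equiv2$, then $n\mid k+\theta$ and the pair is of type III. If $\lambda\equiv-1$, then $n\mid2k-\theta$ and it is of type IV. Otherwise $n=27$ and $-\theta k\equiv4$ or $10\pmod{27}$, which gives the other two families. In all three families $s\ne0$, because $q>k$.
\end{proof}

\section{$y>1$}\label{sec:y2}

Call $(q,\kappa)$ \emph{standard} if $M\in\{d+\eta,\ 3d+\eta\}$, or if $d$ is odd and $M\in\{(3d+\eta)/2,\ 2d+2\eta\}$.

\begin{lemma}\label{lem:standard}
A standard pair is a Berge pair.
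\end{lemma}
\begin{proof}
We have $Mq\equiv-\theta d\pmod{\kappa^2}$. For the four values of $M$, in the order listed, this gives
\[
\theta q\equiv1-2\eta\kappa,\qquad-(1+2\eta\kappa),\qquad-2(1+2\eta\kappa),\qquad d(\kappa-\eta)\pmod{\kappa^2}.
\]
The first two are of type I. The third is of type III with $D=2$, and the fourth is of type V with $D=d$.
\end{proof}

\begin{prop}\label{prop:y23}
If $y\in\{2,3\}$, then $(q,\kappa)$ is standard or $q\le366$.
\end{prop}
\begin{proof}
Suppose $q>366$. Lemma~\ref{lem:nu} gives $\nu>q/4$ if $y=2$, and $\nu>q/3$ if $y=3$. By Dirichlet's theorem there is a primitive vector $(-v,z)\in\Lambda$ with $1\le v\le8$ and $0<|z|\le q/9$. If $z<0$, then $\nu\le q/9+16y$, which is false. So $z>0$.

The line $\{(\ell',z'):z\ell'+vz'=q\}$ contains points of $\Lambda$ spaced by $(-v,z)$. One of them has $0<z'\le z$, and one has $0<\ell'\le v$. Both are positive because $vz<q$. Hence
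\[
\nu<z+\frac{2yq}z,\qquad\nu<\frac qv+2yv.
\]
Both right sides are convex functions. The first inequality fails at $z=22$ and at $z=q/9$, so $z\le21$. In the same way, the second gives $v\le5$ if $y=2$, and $v\le3$ if $y=3$.

By \eqref{eq:ids}, $q$ divides $(z-2yv)^2+\omega vz$. In the range just found, this number has absolute value at most $366$, so it is zero. This forces $\omega=-1$, $y=3$, and $z\in\{4v,9v\}$. Then
\[
Mq=3\kappa^2+\eta d=(4d+3\eta)(3d+\eta).
\]
If $z=9v$, then $v\le2$, and our vector has $jq=2v(3d+\eta)$. So $4d+3\eta$ divides $M$, contrary to \eqref{eq:M}. If $z=4v$, our vector has $iq=v(4d+3\eta)$. So $3d+\eta$ divides $vM$, and hence divides $2M$. By \eqref{eq:M}, $M$ is $(3d+\eta)/2$ or $3d+\eta$.
\end{proof}

\begin{prop}\label{prop:y4}
If $y\ge4$, then $(q,\kappa)$ is standard or $q\le366$.
\end{prop}
\begin{proof}
We work in the coordinates $(\ell,i)$ of \eqref{eq:c}. By Lemma~\ref{lem:nu}, if $d\le8$ and some positive point with $\ell\le d$ has $e\ge1$, then $q<\kappa^2+2d\le305$.

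\medskip\noindent{\bf Case 1}. None of $c\equiv2$, $2c\equiv1$, $2c\equiv2\pmod d$ holds.

We claim that $\Lambda$ has a point with $0<\ell,i<d$ and
\begin{equation}\label{eq:sum}
\ell+i\le\min\big(d/2,\ (d+4)/3\big).
\end{equation}
Consider the convex hull of the nonzero lattice points with $\ell,i\ge0$. List the lattice points $v_n=(\ell_n,i_n)$ on its boundary, from $(d,0)$ to $(0,d)$. Consecutive points form a basis of $\Lambda$, and $v_{n-1}+v_{n+1}=b_nv_n$ with integers $b_n\ge2$. Since $c\not\equiv1$, the minimum of $\ell_n+i_n$ is less than $d$. It is attained at a corner $v_n=(\ell,i)$, where $b_n\ge3$. Then
\[
d=\ell_{n-1}i-i_{n-1}\ell=b_n\ell i-\ell_{n+1}i-i_{n-1}\ell\ge(b_n-2)\ell i+\ell+i.
\]
This implies \eqref{eq:sum} if $\ell,i\ge2$ or if $b_n\ge4$. If $i=1$ and $b_n=3$, then $v_{n+1}=(3\ell-d,3)$, and minimality gives $d\in\{2\ell+1,2\ell+2\}$. As $c\ell\equiv-1$, we would have $c\equiv2$ or $2c\equiv2$. Symmetrically, $\ell=1$ and $b_n=3$ would give $2c\equiv1$ or $2c\equiv2$. The claim follows.

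By \eqref{eq:ids}, this point has $2j\le\max(M,\kappa)$. So $e\ge0$, and $e\ge1$ because $e$ is odd. We may therefore assume $d\ge9$. Put $B=\max(q,\kappa y)\ge4\kappa$. Lemma~\ref{lem:nu} and \eqref{eq:ids} give
\[
B-\kappa<2\nu\le2B(\ell+i)/d.
\]
If $d=9$, then $\ell+i\le4$ and $B<9\kappa\le171$. If $d\ge10$, then $B<3d\kappa/(d-8)$. As $B\ge4\kappa$, this forces $d\le31$, and then $B<315$.

\medskip\noindent{\bf Case 2}. One of the three congruences holds.

Suppose the pair is not standard. Since $M$ is coprime to $d\kappa$ and satisfies \eqref{eq:M}, it appears in the following table. The last column is computed from $dj=M\ell+\kappa i$ at the indicated positive point.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{llll}\toprule
\text{Condition}&M&(\ell,i)&\text{Lower bound for }e\\\midrule
\eta=1&1&(d,0)&2d-1\\
\eta=1,\ d\ge3&2&(d,0)&2d-3\\
d\ge3\text{ odd}&d+2\eta&(\frac{d-1}2,1)&d-\eta-3\\
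d\ge3\text{ odd}&3d+2\eta&(\frac{d-1}2,1)&d+\eta-1\\
d\ge3\text{ odd}&(d+\eta)/2&(d-2,1)&d-2\\
d\ge3\text{ odd}&(5d+\eta)/2&(1,\frac{d-1}2)&d-\eta-3\\
d\ge3\text{ odd}&(7d+\eta)/2&(1,\frac{d-1}2)&3d-\eta-5\\
4\mid d,\ w=1,3&wd/2+\eta&(\frac d2-1,1)&(4-w)(\frac d2-1)\\
4\mid d,\ w=5,7&wd/2+\eta&(1,\frac d2-1)&(w-4)(d-1)\\\bottomrule
\end{array}
\]
The bound is positive except when $d=3$, $\eta=1$ and $M\in\{5,8\}$, and those pairs are standard. So again we may assume $d\ge9$. In every row we then have $e\ge d/2-1$ and $M\le3e+12$. Since $y\ge4$, Lemma~\ref{lem:nu} gives
\[
Mq\ge4\kappa^2-d>4eq-9d.
\]
As $q\ge2d$, we get $4e-M\le4$. Thus $e\le16$ and $d\le34$. Finally,
\[
q<\frac{4d^2+6d+1}{d/2-1}<366\qquad\text{for }9\le d\le34.\qedhere
\]
\end{proof}

\section{Determining $p$ and $q$}\label{sec:pq}

\begin{prop}\label{prop:list}
A small interlaced pair $(q,\kappa)$ with $\kappa\ge3$ is either a Berge pair or one of the following.
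\begin{enumerate}
\item $(q,\,q-|k_0|)$, where $(q,k_0)$ is one of the pairs \eqref{eq:tange}.
\item One of the six pairs in Table~\ref{table:six}.
\end{enumerate}
Conversely, the pairs in {\rm(1)} and {\rm(2)} are small interlaced Tange pairs.
\end{prop}

\begin{table}[ht]\centering
\caption{The interlaced Tange pairs with $y>1$.}\label{table:six}
\begin{tabular}{@{}ccccccc@{}}\toprule
$(q,\kappa)$&$(40,7)$&$(70,9)$&$(100,27)$&$(102,11)$&$(103,11)$&$(191,15)$\\
$\{a,b\}$&$\{4,5\}$&$\{4,7\}$&$\{13,16\}$&$\{5,7\}$&$\{5,8\}$&$\{8,13\}$\\
$y$&$4$&$6$&$3$&$11$&$6$&$11$\\
$p$&$-31$&$-19$&$-31$&$-59$&$63$&$-73$\\\bottomrule
\end{tabular}
\end{table}

\begin{proof}
Suppose $(q,\kappa)$ is not a Berge pair. If $y=1$, apply Proposition~\ref{prop:y1}. If $y>1$, then $q\le366$ by Section~\ref{sec:y2}, so $(q,\kappa)$ is a Tange pair by Theorem~\ref{thm:ras}. The Tange pairs $(q,k)$ with $q\le366$ are the first $56$ entries of \cite[Table~1]{Tange}. For each entry, we take the odd $\kappa\in(1,q)$ with $\kappa\equiv\pm k^{\pm1}$, and test whether $\min(a,b)=(\kappa\pm1)/2$. This is an application of the Euclidean algorithm, and only $\kappa<2q/3$ matters because $q\ge3d+2$. The pairs that pass the test with $y>1$ are those in Table~\ref{table:six}.

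For the converse, Tange pairs are small \cite[Lemma~4.1 and Table~1]{Tange}, so we only need the pairs in (1) to be interlaced. Write $k_0=-\theta k$ with $k>0$ and $\theta=\pm1$. Then $nq=2k^2+\theta k+\omega$, where $(n,\omega)$ is $(7,1)$ or $(27,-1)$. Hence $\kappa=q-k$ is odd, and $\kappa\ge3$ because $s\neq0$. Put $d=(\kappa-\theta\omega)/2\in\{m,m+1\}$. Reversing the computation \eqref{eq:n}, we get $\kappa^2\equiv\theta d\pmod q$. So one of $a,b$ equals $d$, and the other is at least $\kappa-d$. Now apply Lemma~\ref{lem:gap}.
\end{proof}

We next solve the conditions on $p$ in Theorem~\ref{thm:reduction}(1). The congruence says that $p\equiv t^2+2q\pmod{4q}$ for any $t$ with $\kappa t\equiv\pm1\pmod{2q}$. In case (1) we have $nq=2k_0^2-k_0+\omega$ with $n$ odd, so we can take $t=2k_0-1$. This gives
\[
p=1-2k_0-2\omega,
\]
which satisfies $|p-1|<2q$. For the three families \eqref{eq:tange}, we obtain
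\[
p=-14s-5,\qquad p=-54s-5,\qquad p=-54s-17\qquad(s\ne0).
\]
The first family has $14q=p^2+3p+4$, and the other two have $54q=(p-1)(p-4)$. These are Types A and B of Table~\ref{table:main}, except for the members with $s=0$. Those members are $P(-5,1)$ and $P(-17,7)$, which come from two of the exceptional triples. The other two exceptional triples and the last row of Table~\ref{table:six} give the eight sporadic manifolds.

\section{Prism manifolds realizable by surgery on knots in $S^3$ and $\Po$}\label{sec:real}

\subsection{Regular triples}
The interlacing condition has a geometric meaning: it exhibits the simple knot as a band sum of a core of the lens space with itself.

\begin{prop}\label{prop:band}
If $(q,\kappa)$ is interlaced and $\kappa\ge3$, then $\Sigma(q,\kappa)$ contains a knot $K_0$ whose $4q$--surgery is $P(p',q)$ for some $p'$, with class $\kappa$.
\end{prop}
\begin{proof}
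Define $d,\theta,y$ as in Section~\ref{sec:lattice}, and let $p_0\equiv\theta\kappa^{-2}\pmod q$, so that $dp_0\equiv y$. Write the lens space as $V\cup W$, where $W=\R/\Z\times D^2$ has boundary coordinates $(s,z)\in(\R/\Z)^2$ and the meridian of $V$ has direction $(q,p_0)$. The simple knot $J^*$ is the union of the arc
\[
\sigma(s)=(s,\,sp_0/q),\qquad|s|\le\kappa/2,
\]
and a chord of the disk $\{\frac12\}\times D^2$.

For $\frac34\le s\le\frac\kappa2-\frac14$, join $\sigma(s-d)$ to $\sigma(s)$ by the segment of length $y/q$ in the $z$--direction. Suppose $\sigma(s')$ lies in the interior of such a segment. Then $s-s'$ and $s'-s+d$ are integers of absolute value at most $2m$, and their products with $p_0$ have residues in $(0,y)$. One of the two integers is positive, contrary to the minimality of $y$. So these segments form an embedded band. It meets $J^*$ in two disjoint edges, which $J^*$ traverses in the same direction.

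Surgery along the band turns $J^*$ into a knot $J$. This knot consists of an arc on $\partial W$ and the chord, and it meets $\{0\}\times D^2$ in $\kappa-2m=1$ point. Cutting along this disk leaves an unknotted arc, so $J$ is isotopic to the core of $W$.

Let $K_0$ be a small circle around the band, bounding a disk that meets each of its two edges once. Perform surgery on $K_0$ with the disk framing. This has the effect of deleting two balls centered on $J$, one at each end of the band, and identifying their boundaries. The exterior of $J^*$ becomes the solid torus exterior of $J$, with two meridional annuli of $J$ identified. This manifold is Seifert fibered by meridians of $J^*$, and the core of $V$ is a fiber of order $q$. The base is a disk with a band attached and has connected boundary, so it is a M\"obius band.

Now perform the integral surgery on $J^*$ that yields $\Sigma(q,\kappa)$. It adds a regular fiber, so the exterior of the core of $V$ becomes the twisted $I$--bundle over the Klein bottle. Thus an integral surgery on $K_0\subset\Sigma(q,\kappa)$ gives some $P(p',q)$, and $f_3$ is the core of $V$.

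Let $C\subset\Sigma(q,\kappa)$ be the knot dual to $J^*$. The meridians of $J^*$ are $q$--framed longitudes of $C$. The twice-punctured disk joins the surgery slope of $K_0$ to two such longitudes, coherently oriented. So this slope is $+4q$, and $\operatorname{lk}(K_0,f_3)=\pm2\operatorname{lk}(C,f_3)$. The exterior of $J^*$ has first homology $\Z$. In it, the meridian of $J^*$ represents $q$, and the longitude and meridian of $W$ represent $-p_0\kappa$ and $q\kappa$. Hence the core of $V$ represents $\pm\kappa$, and the surgery has class $\kappa$.
\end{proof}

\subsection{Exceptional triples}

\begin{prop}\label{prop:exc}
For each exceptional triple, there is a knot in the Poincar\'e sphere with an integral surgery homeomorphic to $P(p,q)$, disregarding orientations.
\end{prop}
\begin{proof}
Let $T=\R^2/\Z^2$ and $\tau(s,z)=(s+\frac12,-z)$. The mapping cylinder $X$ of $T\to T/\tau$ is the twisted $I$--bundle over the Klein bottle. Attach a solid torus $V$ with meridian $(q,p)$, so that $X\cup V\cong\pm P(p,q)$. Choose $o\in T$ so that the segment $\sigma$ starting at $o$ with displacement $\frac\kappa2(1,p/q)$ ends at $\tau(o)$.

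Push $\sigma$ into $V$ and drill it out. Drill from $X$ the interval fiber joining $o$ to $\tau(o)$. This leaves two handlebodies of genus two, glued along a twice-punctured torus. Glue the remaining two annuli as well; the ways of doing so are indexed by a twisting parameter $n\in\Z$. The core of the annulus is a knot in the resulting closed manifold $\Sigma_n$. Surgery on it, with the framing given by the Heegaard surface, yields $X\cup V$.

The first handlebody is cut into a ball by two disks: a meridian disk of $V$ whose boundary runs just above the closed geodesic through $\sigma$, and the bridge disk of $\sigma$. Let $x$ and $b$ be the dual generators, with upward crossings counted positively. The meridian disks of the second handlebody lie over two arcs of the punctured Klein bottle. The first arc lifts to the vertical loops at $o$ and at $\tau(o)$. Read upward, these give a word $A$ and the same word written backward, $\bar A$. The second arc lifts to a segment from $o$ to $\tau(o)$ of horizontal length $\frac12$, and to its image under $\tau$. These give words $B$ and $B'$.

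To read off the words, use the height $qz-ps$, measured from $o$. The first segment ends at a height $H\equiv mp\pmod q$, which we choose positive. The second runs from height $H$ to height $-p$. Over $0\le s<\frac12$, the lifts of $\sigma$ have heights congruent to $\ell p$ with $0\le\ell\le m$. Over $\frac12<s<1$ the same holds with $0\le\ell<m$.

Going counterclockwise around $o$ from $\sigma$, we meet the start of $B$, the start of $A$, the end of $B'$, and the end of $A$. At $\tau(o)$, the segment $\sigma$ arrives between the images of the last two. So of the four arcs crossing the annulus, the one at the end of $A$ meets the bridge disk algebraically once more than the others. Therefore
\[
\pi_1(\Sigma_n)=\langle x,b\mid Ab^{n+1}\bar Ab^{-n},\ Bb^{-n}B'^{-1}b^{-n}\rangle .
\]
We make the following choices.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{lrrlll}\toprule
(p,q)&H&n&A&B&B'\\\midrule
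(-5,1)&1&1&x&x&x^4\\
(-17,7)&4&0&x^4bx^3&x^4&x^3bx^7bx^3\\
(-5,21)&11&-1&x^{11}bx^5bx^5&x^{11}&x^{-6}\\
(-17,39)&20&-1&(x^5b)^4x^2b(x^5b)^3x^2&(x^5b)^3x^5&x^{-3}\\\bottomrule
\end{array}
\]
In the first three rows put $g=b^2x$, $g=bx^2$ and $g=x^6b$, respectively. The presentation becomes
\[
\langle g,x\mid g^2=(gx)^3=x^{-5}\rangle.
\]
In the last row put $u=x^5b$. The second relator gives $u^5=x^2$, and the first then gives $(u^{-1}x)^3=x^2$. In each case $\pi_1(\Sigma_n)$ is the binary icosahedral group. By geometrization, $\Sigma_n$ is the Poincar\'e sphere.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Necessity is Proposition~\ref{prop:nec}. For sufficiency, we realize each triple by a knot in $S^3$ or $\Po$.

The regular triples with $\kappa=1$ have $p=1\pm2q$, and they are realized by the torus knots $T(2q\pm1,2)$. The regular triple with $(q,\kappa)=(7,3)$ has $p=11$. The manifold $P(11,7)$ arises from $S^3$ by \cite[Theorem~1.2]{P3}, and \eqref{eq:class} forces the class to be $3$.

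Let $(p,q,\kappa)$ be any other regular triple. By Proposition~\ref{prop:list}, $\Sigma(q,\kappa)$ is $\Po$ for the pairs listed there, and is $S^3$ otherwise. So Proposition~\ref{prop:nec} applies to the knot $K_0$ of Proposition~\ref{prop:band}. The pairs $(21,5)$ and $(39,17)$ are not interlaced, so the triple $(p',q,\kappa)$ is regular. Then $p'\equiv p\pmod{4q}$ and $|p'-1|<2q$, which gives $p'=p$.

Now let $(p,q,\kappa)$ be exceptional. Take the knot of Proposition~\ref{prop:exc}, and orient its ambient manifold $\Sigma_0=\pm\Po$ so that the slope is positive. No pair listed in Proposition~\ref{prop:list} has $q\in\{1,7,21,39\}$, so every regular triple with this $q$ is realized in $S^3$. Since $\dd(\Sigma_0)\ne0$, Proposition~\ref{prop:nec} shows that the triple of our knot is exceptional. It is therefore $(p,q,\kappa)$. As $p<0$, the manifold $P(p,q)$ bounds a negative definite plumbing \cite{P1}. Gluing on the reversed trace of the surgery, we see that $\Sigma_0$ bounds a negative definite four--manifold. Hence $\dd(\Sigma_0)\ge0$ by \cite{OS03}, and $\Sigma_0=\Po$.
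\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:nec} and the preceding proof, the triple of $K$ is realized by a knot $K_0$ in a manifold $\Sigma_0\in\{S^3,\Po\}$. Proposition~\ref{prop:nec} also gives $\dd(\Sigma)=\dd(\Sigma_0)$ and $\widehat{HFK}(K)\cong\widehat{HFK}(K_0)$.

If $\Sigma_0=S^3$, the main theorems of \cite{P1,P2,P3} let us replace $K_0$ by a Berge--Kang knot with the same surgery and the same knot Floer homology. The triples realized in $\Po$ are the exceptional ones and the regular ones whose pairs are listed in Proposition~\ref{prop:list}. By Section~\ref{sec:pq}, their prism manifolds are exactly those of Table~\ref{table:main}.
\end{proof}

\end{document}
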